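\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}

\title{On random real hypersurfaces with arbitrary weights}
\author{Claude}
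\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For suitable weights $(c_k)$, nearly all roots of the random polynomial $\sum_k c_k\xi_kz^k$ in one variable are real. We prove that this has no analogue in any number $d\ge2$ of variables. There is $\gamma>0$ so that, for all large degrees $n$ and all non-zero weights, the expected total Betti number of the real zero set is at most $(1-\gamma)n^d$, while the deterministic maximum is $(1+o(1))n^d$. The $\xi_k$ may be standard Gaussian or, more generally, i.i.d.\ with mean zero, finite variance and a density of full support. The order $n^d$ is attained in every dimension. For plane curves we construct a bounded monotone array of weights that almost surely gives, asymptotically, at least half of Harnack's number of ovals.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta=\{x\in\R_{\ge0}^d:x_1+\dots+x_d\le n\}$ and $A=\Delta\cap\Z^d$. We study the random polynomial
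\begin{equation}\label{def:fn}
 f_n(z)=\sum_{k\in A}c_k\xi_kz^k,\qquad z^k=z_1^{k_1}\cdots z_d^{k_d},
\end{equation}
whose weights $c_k$ are non-zero real numbers and whose coefficients $\xi_k$ are i.i.d.\ real random variables. Let $B_n$ be the sum of the mod $2$ Betti numbers of its zero set in $\R\P^d$. For $d=1$ this is the number of real roots, and for $d=2$ it is twice the number of components of a plane curve. If the complex zero set is smooth, the Smith--Thom inequality \cite{DK} gives
\begin{equation}\label{eq:ST}
 B_n\le n^d+O(n^{d-1}).
\end{equation}
Hypersurfaces attaining the Smith--Thom bound are called maximal, and they are central to Hilbert's sixteenth problem. Itenberg and Viro \cite{IV} showed that \eqref{eq:ST} is asymptotically sharp in every dimension.

We are interested in how large the weights can make $B_n$. The following cases have been studied.

\begin{itemize}
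\item For $d=1$, every rate of growth up to the maximum occurs. Equal weights give order $\log n$ \cite{Kac}. Michelen and O'Rourke \cite{MO} obtained $n^{\alpha+o(1)}$ for each $\alpha\in(0,1)$, as conjectured by O.~Nguyen. Rapidly decaying weights give $B_n=n$ for random signs, by Littlewood and Offord \cite{LO}, and $\E B_n\sim n$ for Gaussian coefficients \cite{SM}.

\item For the Kostlan weights, and for other Gaussian ensembles defined by a fixed positively curved Hermitian metric, $\E B_n$ has order $n^{d/2}$ \cite{GW2,GW3}. Here maximal hypersurfaces are exponentially rare. This is due to Gayet and Welschinger \cite{GW1} for curves, and to Diatta and Lerario \cite{DL} and Ancona \cite{An1} in higher dimensions; see \cite{BK} for sub-Gaussian curves.

\item Some Gaussian ensembles whose monomial coefficients are dependent reach the order $n^d$ \cite{NS,LL,An2}.

\item If the weights decay fast enough, the zero set is given by Viro's patchworking with random signs. For prescribed signs and unimodular triangulations, Renaudineau and Shaw \cite{RS} give a criterion for maximality.
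\end{itemize}

The rarefaction theorems above concern ensembles whose typical topology is far below \eqref{eq:ST}. They leave open whether the one-variable picture persists at the top of its range.

\begin{question}\label{question}
For $d\ge2$, are there weights for which $\E B_n=(1+o(1))n^d$?
\end{question}

We show that there are none, even if the weights are allowed to depend on $n$. The result is not restricted to Gaussian coefficients.

\begin{assumption}\label{assumption}
The $\xi_k$ are i.i.d.\ copies of a real random variable $\xi$ such that
\begin{enumerate}[(i)]
\item $\E\xi=0$ and $\E\xi^2<\infty$;
\item $\xi$ has a density, and $\P(\xi\in I)>0$ for every non-empty open interval $I$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $(\xi_k)$ satisfy Assumption \ref{assumption}. There are $\gamma>0$ and $n_0$, depending only on $d$ and the law of $\xi$, so that for all $n\ge n_0$ and all non-zero real weights $(c_k)_{k\in A}$,
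\[
 \E B_n\le(1-\gamma)n^d.
\]
\end{theorem}

Since the bound is uniform in the weights, conditioning extends it to all non-vanishing scale mixtures of independent Gaussians, such as symmetric stable laws. The theorem bounds the mean only; we do not prove that the probability of being maximal tends to zero. Our proof does not cover Rademacher coefficients, and it gives no useful numerical value of $\gamma$.

The order $n^d$ in Theorem \ref{thm:main} cannot be lowered, and for Gaussian curves $\gamma$ cannot exceed $1/2$.

\begin{theorem}\label{thm:lower}
Let the $\xi_k$ be i.i.d.\ standard Gaussian.
\begin{enumerate}[(a)]
\item If $c_k=\exp(-k_1^2-\dots-k_d^2)$, then $\liminf\E B_n/n^d>0$.
\item If $d=2$ and $c_{i,j}=\exp(-2^{\,i+2^j})$, then $\liminf B_n/n^2\ge1/2$ almost surely.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:lower} in Section \ref{sec:lower}.

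\subsection{Outline of the proof of Theorem \ref{thm:main}}
We never count real objects. Let $U=\{z\in(\C^*)^d:f_n(z)\ne0\}$. Each independent mod $2$ homology class of $U$ that is moved by complex conjugation improves \eqref{eq:ST} by $2$ (Lemma \ref{lem:smith}). We look for order $n^d$ such classes.

We first find them in a combinatorial space $Y$ built from an arbitrary lattice triangulation of $\Delta$ (Lemmas \ref{lem:coeff} and \ref{lem:cycles}). This is the only step that needs $d\ge2$. The space is a signed version of the skeleton of Ruddat, Sibilla, Treumann and Zaslow \cite{RSTZ}, and the cycles generalize those of Pham \cite{Pham}.

For general weights $f_n$ is not a patchwork, since any number of terms may be of comparable size. We therefore sample a triangulation from the weights, using the Gumbel-max trick. Each vertex then stands for a cluster of terms carrying a fixed share of the local variance (Lemma \ref{lem:model}). Uniformity in the weights comes from a regularity property of all convex functions (Lemma \ref{lem:regular}), which we prove by the cap covering method of \cite{ELR,BL}.

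Finally, a version of the barrier method of Nazarov and Sodin \cite{NS} shows that each cycle is present in $U$ with probability bounded below (Lemma \ref{lem:barrier}). Cycles that are present remain independent in $U$, whatever $f_n$ does elsewhere, because they lie in a Runge domain that maps back to $Y$ (Lemmas \ref{lem:runge} and \ref{lem:transfer}).

\subsection{Notation}
Homology has coefficients in $\F_2$, and $b(X)$ is the total Betti number of $X$. We write $\iota$ for complex conjugation and for the corresponding involution of $Y$. Lebesgue measure is $|\cdot|$ and $\Vol=d!\,|\cdot|$, so that $\Vol\Delta=n^d$.

Faces of a triangulation are identified with their vertex sets, and a \emph{facet} is a $d$-dimensional face. The \emph{star} of a face consists of the facets containing it together with all their faces. If $\beta_u$, $u\in T$, are the barycentric coordinates of a facet $T$, we put
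\[
 |k|_T=\sum_{u\in T}|\beta_u(k)|,\qquad d_T(k,k')=\sum_{u\in T}|\beta_u(k)-\beta_u(k')|.
\]
At lattice points the $\beta_u$ are multiples of $1/\Vol T$. The letters $C,c$ denote positive constants that may vary from line to line and never depend on $n$ or on the weights.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write $f=f_n$. We assume $c_k>0$ and allow each $\xi_k$ to have the law of $\xi$ or of $-\xi$. Almost surely the projective zero set $Z$ and its intersections with the coordinate subspaces are smooth. We begin with two standard topological facts.

\begin{lemma}\label{lem:smith}
Let $\varrho$ be the rank of $1+\iota$ on $H_d(U)$. Then $B_n\le n^d-2\varrho+O(n^{d-1})$.
\end{lemma}
\begin{proof}
The Borel--Swan inequality \cite{DK} states that the fixed set of an involution of $X$ has total Betti number at most $b(X)-2\operatorname{rank}(1+\iota)$, the rank being taken on $H_*(X)$. Thus $b(\R U)\le b(U)-2\varrho$.

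The intersections of $Z$ with the coordinate subspaces, and their real parts, have total Betti number $O(n^{d-1})$. Poincar\'e duality and the exact sequences of Borel--Moore homology therefore give $b(U)=b(Z)+O(n^{d-1})$ and $b(\R U)=B_n+O(n^{d-1})$. Finally, $b(Z)=n^d+O(n^{d-1})$.
\end{proof}

\begin{lemma}[cf.\ \cite{AF,AN}]\label{lem:runge}
If $\varphi$ is continuous and plurisubharmonic on $U$ and $\Omega=\{\varphi<0\}$, then $H_d(\Omega)\to H_d(U)$ is injective.
\end{lemma}
\begin{proof}
Fix a compact subset of $\Omega$. Add to $\max(\varphi,-1)$ a small multiple of a positive strictly plurisubharmonic exhaustion of the affine variety $U$. Smooth the sum \cite{Ri} and perturb it to a Morse function. Some regular sublevel set $\Omega'$ of this function lies between the compact set and $\Omega$. All Morse indices are at most $d$, so $H_{d+1}(U,\Omega')=0$.
\end{proof}

\subsection{Cycles attached to a triangulation}
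Let $\cT$ be a triangulation of $\Delta$ with vertices in $A$. Give each vertex $u$ a number $\eta_u\in\{0,\frac12\}$, which encodes the sign $e^{2\pi i\eta_u}$. Let $\cA$ be the space of real affine functions on $\R^d$, let $\cA_\Z$ be the lattice of those with integer coefficients, and put $\T=\cA/\cA_\Z$. Define
\[
 F^\perp=\{\theta\in\T:\theta(u)\equiv\eta_u \bmod 1\text{ for all }u\in F\},\qquad
 Y=\bigcup_{F\in\cT}\conv(F)\times F^\perp .
\]
The space $Y$ has dimension $d$ and carries the involution $\iota(x,\theta)=(x,-\theta)$. A class in $H_d(Y)$ has a local degree at almost every point of $\conv(F)\times F^\perp$. We call this $\F_2$-valued function its \emph{coefficient over $F$}.

Let $R$ be a face not contained in $\partial\Delta$, and choose a label $j_u\in\eta_u+\Z$ for every vertex $u$ of its star. Let $\Sigma$ be the join of the two-point sets $\{(u,j_u),(u,j_u+1)\}$, $u\in R$, with the link of $R$, whose vertices $w$ we rename $(w,j_w)$. This is a simplicial $d$-sphere. Each face $G$ of $\Sigma$ lies over a face $\bar G$ of $\cT$. Pick $\theta_G\in\cA$ whose values on $\bar G$ are the labels in $G$.

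Let $\vartheta:\Sigma\to\cA$ send the barycenter of $G$ to $\theta_G$ and be linear on the barycentric subdivision. It maps the dual cell $G^*$ to functions with the prescribed values on $\bar G$. Hence
\[
 S(R,j)=\sum_{G\in\Sigma}\conv(\bar G)\times\vartheta(G^*)
\]
projects to a $d$-chain in $Y$. It is a cycle, because for $G\subset G'$ of consecutive dimensions the term $\conv(\bar G)\times\vartheta(G'^*)$ occurs twice in its boundary. By convexity, its class does not depend on the choice of the $\theta_G$. We have $\iota S(R,j)=S(R,-j-\one_R)$.

For a facet $T$, the group $\Gamma_T=\Z^T/\cA_\Z$ has order $\Vol T$. For $\emptyset\ne F\subset T$, let $\square_F(j)$ be the indicator function of the image in $F^\perp$ of the cube
\[
 \{\theta\in\cA:\theta(u)=j_u\text{ for }u\in F,\quad j_w<\theta(w)<j_w+1\text{ for }w\in T\setminus F\}.
\]
The cube projects injectively. The images of two such cubes are equal if $j-j'=0$ in $\Gamma_T$, and disjoint otherwise.

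\begin{lemma}\label{lem:coeff}
Let $T$ be a facet.
\begin{enumerate}[(a)]
\item If $R\subsetneq T$ and $F=T\setminus R$, the coefficient of $S(R,j)$ over $F$ is $\square_F(j)$.
\item If $\emptyset\neq F\subset T$, the coefficient of $S(T,j)$ over $F$ is $\sum_{I\subset F}\square_F(j+\one_I)$.
\item Let $v$ be an interior vertex and $u$ a neighbor. If $j_u=j_v=-\frac12$ and all other labels in the star of $v$ are $0$, then $(1+\iota)S(\{v\},j)=S(\{u,v\},j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) one face $G$ of $\Sigma$ lies over $F$, and in (b) there is one for each $I\subset F$. In both cases the link of $G$ is the boundary of a cross-polytope. So $G^*$ is a cube, and $\vartheta$ sends each of its sides into the hyperplane of the corresponding side of the cube above. A straight-line homotopy computes the degree.

For (c), the construction is additive in the simplicial chain $\Sigma$. The spheres of $S(\{v\},j)$ and of its conjugate differ only in the label of $u$, and their sum is the sphere of $S(\{u,v\},j)$.
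\end{proof}

A \emph{labelled facet} is a pair $(T,j)$ with $j\in(\frac12\Z)^T/\cA_\Z$. There are $2^{d+1}n^d$ of them. We say that $S(R,j)$ \emph{uses} the labelled facets $(T,j|_T)$ with $T\supset R$. We now show that every triangulation carries many small cycles that are moved by $\iota$.

\begin{lemma}\label{lem:cycles}
There are $D,\kappa>0$, depending only on $d$, with the following property. For large $n$ and every $\cT$, one can choose $\eta$ and at least $\kappa n^d$ cycles $S=S(R,j)$ so that
\begin{enumerate}[(i)]
\item each $R$ is a facet or has a star with $\Vol\le D$;
\item each labelled facet is used by at most $2^{d+1}$ of the cycles;
\item the classes $(1+\iota)S$ are linearly independent in $H_d(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
At most $2^{d+1}n^d/D$ faces have a star with $\Vol>D$, and $O(n^{d-1})$ faces lie in $\partial\Delta$. Call a face \emph{large} if its relative interior contains more than $2^{d(d+1)}$ lattice points. Every interior lattice point of $\Delta$ is a vertex, or lies in the relative interior of a large face, or is of neither kind. One of these three classes has at least $cn^d$ elements. In each case we construct pairs of faces $(R,F)$, with $F$ in the star of $R$, in which no $R$ and no $F$ is repeated.

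\smallskip
\emph{Case 1: many vertices.} For large $D$, at least $cn^d$ interior vertices $v$ have a star with $\Vol\le D$. Fix a generic $2$-plane. A generic translate passing close to $v$ cuts the star of $v$ in a polygonal region, whose corners lie on $(d-2)$-faces of the link. Let $F$ be a face at which the interior angle is at least $\pi/3$.

The angle cut out by a facet at $F$ does not depend on the translate, and these angles sum to at most $2\pi$. Each such facet has two vertices outside $F$, so $F$ is chosen at most $12$ times. After discarding repetitions we have $cn^d$ pairs $(\{v\},F)$. Choose $u$ so that $F\cup\{u,v\}$ is a facet. By Lemma \ref{lem:coeff}(c) and (a), for suitable $\eta$ and $j$ on the star, $(1+\iota)S(\{v\},j)$ has a non-zero coefficient over $F$.

\smallskip
\emph{Case 2: many points of neither kind.} A facet contains a bounded number of these points, so at least $cn^d$ facets have $\Vol T\ge2$. Fix a generic vector $\omega$. Let $R$ be the set of vertices of $T$ whose barycentric coordinate decreases along $\omega$, and let $F=T\setminus R$. One enters $T$ by moving in direction $\omega$ from the relative interior of $R$, or in direction $-\omega$ from that of $F$. So each of $R$ and $F$ determines $T$.

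For large $D$, at least $cn^d$ of these faces $R$ are not in $\partial\Delta$ and have a star with $\Vol\le D$. The coefficient of $(1+\iota)S(R,j)$ over $F$ is $\square_F(j)+\square_F(-j-\one_R)$. It is non-zero when $2j+\one_R\ne0$ in $\Gamma_T$, which holds for suitable $\eta$ and $j$.

\smallskip
\emph{Case 3: many points in large faces.} For each large face $F$ choose a facet $R=T\supset F$. A lattice point in the relative interior of $F$ has barycentric coordinates $m_u/q$, where the $m_u$ are positive integers with greatest common divisor $1$ and sum $q$. It defines a character $j\mapsto\sum_{u\in F}m_uj_u/q \bmod 1$ of $\Gamma_T$, and different points give different characters. So $\Vol T$ is at least the number of these points. Keeping one $F$ for each $T$, we obtain pairs with $\sum\Vol T\ge cn^d$ and $\Vol T\ge2^{d+2}$.

We claim that $p=\sum_{I\subset F}[\one_I]$ is non-zero in the group ring $\F_2[\Gamma_T]$. If not, applying one of these characters shows that $1+X^q$ divides $\prod_{u\in F}(1+X^{m_u})$ in $\F_2[X]$. The degrees agree, so the two polynomials are equal. Every root of a binomial $1+X^m$ has the same multiplicity as the root $1$. Hence each root of $1+X^q$ is a root of every factor, and so equals $1$. Thus $q$ and all the $m_u$ are powers of $2$, and some $m_u$ is $1$. This forces $q\le2^d$. At most $2^{d(d+1)}$ points are of this form, and the claim follows because $F$ is large.

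The stabilizer of $p$ in $\Gamma_T$ therefore has at most $2^{d+1}$ elements. By Lemma \ref{lem:coeff}(b), the coefficient of $(1+\iota)S(T,j)$ over $F$ vanishes only if $2j+\one_T$ lies in this stabilizer. If $\eta$ is uniformly random, then on average at least half of the $\Vol T$ admissible classes $j$ give a non-zero coefficient. Each coefficient involves at most $2^{d+2}$ cubes, and each cube is involved in at most $2^{d+2}$ coefficients. So a fixed proportion of the non-zero coefficients have disjoint supports.

\smallskip
In all three cases, draw an arrow from one pair to another if the face $F$ of the second lies in the star of the face $R$ of the first. The out-degrees are bounded, so the graph has a proper coloring with a bounded number of colors. Keep the largest color class, with sizes weighted by $\Vol T$ in Case 3. A cycle from one remaining pair has zero coefficient over the face $F$ of any other. With $\eta$ uniformly random, each pair contributes on average at least $c$ independent classes in Cases 1 and 2, and at least $c\Vol T$ in Case 3. Some $\eta$ does as well as the average.
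\end{proof}

\subsection{A triangulation attached to the weights}
Define
\[
 \psi(t)=\tfrac12\log\sum_kc_k^2e^{2k\cdot t},\qquad \Phi(y)=\inf_{t\in\R^d}\bigl(\psi(t)-y\cdot t\bigr)\quad(y\in\Delta).
\]
The gradient of $\psi$ is the mean of the probability vector $(c_k^2e^{2k\cdot t-2\psi(t)})_k$, and the Hessian is twice its covariance matrix. The gradient is a diffeomorphism onto the interior of $\Delta$; let $x\mapsto t_x$ be its inverse.

The convex function $\phi_x(y)=\psi(t_x)-y\cdot t_x-\Phi(y)$ is non-negative and vanishes at $x$. Put
\[
 Q(x,h)=\{y\in\Delta:\phi_x(y)\le h\},\qquad K_x=\{e:x\pm e\in Q(x,1)\},
\]
and $\|\tau\|_x=\max_{e\in K_x}\tau\cdot e$. By Legendre duality,
\begin{equation}\label{eq:Psi}
 \Psi_x(\tau):=\psi(t_x+\tau)-\psi(t_x)-x\cdot\tau=\max_{y\in\Delta}\bigl(\tau\cdot(y-x)-\phi_x(y)\bigr)\ge\|\tau\|_x-1.
\end{equation}
For most $x$ there is also an upper bound, whatever the weights are.

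\begin{lemma}\label{lem:regular}
If $x$ is uniform in $\Delta$ and $M,h\ge1$, then
\[
 \P\Bigl(\max_{\|\tau\|_x\le M}\Psi_x(\tau)>h\Bigr)\le CMh^{-1/2},
\]
where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
We first cover the sets $Q(x,h)$ economically. The affine function $\ell_x(y,s)=\psi(t_x)-y\cdot t_x-s$ is non-negative on the convex set $\{(y,s):s\le\Phi(y)\}$. Let $\mathcal C_x$ be the part of this set where $\ell_x\le h$. It has measure at least $h|Q(x,h)|/(d+1)$, and it lies in the layer $\Phi-h\le s\le\Phi$ of measure $h|\Delta|$.

Shrink each $\mathcal C_x$ by the factor $\frac12$ about its centroid, and take a maximal disjoint family of the shrunken bodies, indexed by points $x_i$. Then $\sum_i|Q(x_i,h)|\le C|\Delta|$. By convexity, the sets $Q_i=Q(x_i,(2d+4)h)$ also satisfy $\sum_i|Q_i|\le C|\Delta|$.

On a convex body in $\R^{d+1}$, the maximum of a non-negative affine function is at most $d+2$ times its value at the centroid. It is therefore at most $2d+4$ times its value at any point of the shrunken body. Each shrunken $\mathcal C_x$ meets some $\mathcal C_{x_i}$. Applying this observation to $\ell_{x_i}$ gives $Q(x,h)\subset Q_i$.

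Fix $i$, and choose affine coordinates in which $Q_i$ lies between concentric balls of radii $1$ and $d$. Let $\sigma=2d^{3/2}M/h$. Call $x\in Q_i$ regular if, for each coordinate vector $e$, the points $x\pm\sigma e$ lie in $Q_i$ and
\[
 \phi_{x_i}(x+\sigma e)+\phi_{x_i}(x-\sigma e)-2\phi_{x_i}(x)\le1.
\]
A convex sequence with values in $[0,Ch]$ has $O(\sqrt h)$ second differences exceeding $1$. By Fubini's theorem, the irregular points have measure at most $C\sigma\sqrt h\,|Q_i|$. The sum of these bounds over $i$ is at most $CMh^{-1/2}|\Delta|$.

Suppose that $Q(x,h)\subset Q_i$ and $x$ is regular in $Q_i$. Since $\phi_x-\phi_{x_i}$ is affine, $K_x$ contains the vectors $\pm\sigma e$, and hence the ball of radius $\sigma/\sqrt d$. So $Q(x,h)-x\subset(h/M)K_x$. For $\|\tau\|_x\le M$, the concave function $\tau\cdot(y-x)-\phi_x(y)$ is then at most $h$ on $Q(x,h)$. It vanishes at $x$ and is non-positive where $\phi_x=h$, so it is non-positive outside $Q(x,h)$. Now use \eqref{eq:Psi}.
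\end{proof}

Generic positive numbers $(a_k)_{k\in A}$ define a triangulation $\cT$ of $\Delta$. Its facets are the simplices $T$ for which there is a point $t_T$ where $\max_ka_ke^{k\cdot t_T}$ is attained exactly on $T$. Call this maximum $m_T$, and write
\[
 \alpha_k=a_ke^{k\cdot t_T}/m_T,\qquad w_k=(c_ke^{k\cdot t_T}/m_T)^2 .
\]
Given $\eps\in(0,1)$, put $L=\log(1/\eps)$ and $W_k=e^{(3L+14)|k|_T}$. For a labelled facet $(T,j)$, let $\theta_j\in\cA$ agree with $j$ on $T$. The \emph{cluster} of $u\in T$ is
\[
 J_u=\bigl\{k\in A:d_T(k,u)\le\eps,\ |e^{2\pi i(\theta_j(k)-\theta_j(u))}-1|\le\eps\bigr\}.
\]

\begin{lemma}\label{lem:model}
For all $\eps$ and $D$ there is $C_1=C_1(d,\eps,D)$ with the following property. For any positive weights, one can choose $(a_k)$ so that all but a proportion $\eps$ of the labelled facets satisfy
\begin{enumerate}[(i)]
\item $\sum_k\alpha_k^3W_k\le C_1$;
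\item $\sum_{k\notin T}\alpha_k^3W_k\le\eps^3$ if $\Vol T\le D$;
\item $\sum_{k\in J_u}w_k\ge1/C_1$ for every $u\in T$;
\item $\sum_kw_kW_k\le C_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E_k,E_k'$ be independent standard exponential variables, let $\lambda$ be a large constant, and set
\[
 c_k'=c_ke^{-\lambda E_k'},\qquad a_k=c_k'E_k^{-1/2}.
\]
We write $\psi',\Phi',K'_x$ for the objects built from $c'$. Given $a$, choose a facet $T$ with probability $\Vol T/n^d$. Let $\theta\in\T$ be uniform and independent of everything else, and put $j=\frac12\lfloor2\theta|_T\rfloor$. Then $(T,j)$ is a uniformly chosen labelled facet. It suffices to prove that (i)--(iv) hold with probability at least $1-\eps$. We call a random variable \emph{tight} if it is bounded in probability, uniformly in $n$ and the weights. In Steps 1--3 tightness is also uniform in $\lambda$.

\smallskip
\emph{Step 1: the law of $T$.} Condition on $c'$. Write
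\[
 t=t_T,\qquad q_k=c_k'^2e^{2k\cdot t-2\psi'(t)},\qquad s=e^{2\psi'(t)}/m_T^2 .
\]
A simplex $T$ is a facet with parameters $(s,t)$ exactly when $E_u=sq_u$ for $u\in T$ and $E_k>sq_k$ otherwise. The change of variables from $(\log E_u)_{u\in T}$ to $(\log s,t)$ has Jacobian $2^d\Vol T$. Including the bias by volume, $(T,s,t)$ has law
\[
 2^dn^{-d}(\Vol T)^2\prod_{u\in T}q_u\cdot s^de^{-s}\,ds\,dt .
\]
By the Cauchy--Binet formula, $\sum_T(\Vol T)^2\prod_{u\in T}q_u$ is the determinant of the covariance matrix $\operatorname{Cov}(q)$. It follows that $x=\nabla\psi'(t)$ is uniform in $\Delta$ and independent of $c'$, and that $s$ has the Gamma$(d+1)$ law. Given $c'$ and $x$, the randomly ordered vertices of $T$ have density
\begin{equation}\label{eq:density}
 \frac{(\Vol T)^2}{(d+1)!\,\det\operatorname{Cov}(q)}
\end{equation}
with respect to $d+1$ independent samples from $q$. Given also $T$ and $s$, the differences $E_k-sq_k$, $k\notin T$, are standard exponentials.

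\smallskip
\emph{Step 2: the shape of $T$, and (iii).} Choose a Euclidean norm $\|\cdot\|$ for which $K'_x$ lies between the balls of radii $1$ and $\sqrt d$. By Lemma \ref{lem:regular} applied to $c'$, the sum $\sum_kq_ke^{M\|k-x\|}$ is tight for every $M$.

Let $\tau$ have dual norm $2$, and let $X=2\tau\cdot(k-x)$ with $k$ sampled from $q$. Then $X$ is centered, and \eqref{eq:Psi} gives $\E_qe^X\ge e^2$. Hence
\[
 e^2-1\le\E_qX^2e^{|X|}\le(\E_qX^2)^{1/2}(\E_qX^2e^{2|X|})^{1/2}.
\]
So the inverse of $\operatorname{Cov}(q)$ is tight in this norm, and the second moment of the density \eqref{eq:density} is tight. Events that are unlikely for independent samples are therefore unlikely for $T$. In particular, $\max_{u\in T}\|u-x\|$ is tight.

Under the law of $T$, the density \eqref{eq:density} is below $r$ with probability at most $r$. So the reciprocal of the Euclidean volume of $T$ is tight too. It follows that the barycentric coordinates of $T$ have tight Lipschitz constants, and that
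\begin{equation}\label{eq:moments}
 \sum_kq_ke^{M|k|_T}\quad\text{is tight for every }M.
\end{equation}

Partition a large ball around $x$, and the circle $\R/\Z$, into boundedly many small pieces. Sort the points $k$ of the ball into bins according to the pieces containing $k$ and $\theta(k)$. A sample from $q$ falls in a bin of mass less than $r$ with probability at most $r$ times the number of bins. So, with probability close to $1$, every $u\in T$ lies in a bin whose mass is bounded below. The function $\theta-\theta_j$ is $\frac12$-Lipschitz for $d_T$. If the pieces are small enough, the bin of $u$ is therefore contained in $J_u$ with probability close to $1$. Since $w_k\ge sq_k$, this gives (iii).

\smallskip
\emph{Step 3: (i) and (ii).} We have $\alpha_k^2=sq_k/E_k$. For $k\notin T$, the conditional mean of $\alpha_k^3$ is thus at most
\[
 \int_0^\infty\Bigl(\frac{sq_k}{sq_k+r}\Bigr)^{3/2}dr=2sq_k.
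\]
By \eqref{eq:moments}, $\sum_k\alpha_k^3e^{M|k|_T}$ is tight for every $M$. This gives (i). It also gives $M_0$, independent of $\lambda$, so that the terms with $|k|_T>M_0$ contribute at most $\eps^3/2$ to (ii) with probability at least $1-\eps/10$. If $\Vol T\le D$, the number of remaining terms is bounded in terms of $d$, $D$ and $M_0$.

The distribution function $G$ of $\log(a_k/c_k)$ satisfies $G(y-r)\ge e^{-r/\lambda}G(y)$ for $r\ge0$. Indeed, this holds for $-\lambda E_k'$ and is preserved by convolution. Now condition only on $T$ and $(a_u)_{u\in T}$. The other $a_k$ keep their original laws, conditioned on $\alpha_k<1$. So $\P(\alpha_k>e^{-r})\le r/\lambda$ for each $k\notin T$. Choosing first $r$ and then $\lambda$ large gives (ii) with probability at least $1-\eps/5$. We now fix $\lambda$.

\smallskip
\emph{Step 4: (iv).} The Gibbs variational formula says that $\Phi(y)$ is the maximum of $\sum_k\pi_k\log(c_k/\sqrt{\pi_k})$ over probability vectors $\pi$ with mean $y$. Using the maximizer as a competitor for $\Phi'(y)$ gives
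\[
 \Phi(y)-\Phi'(y)\ge0,\qquad \E\bigl(\Phi(y)-\Phi'(y)\bigr)\le\lambda
\]
for each fixed $y$. By John's theorem there are $y_1,\dots,y_{2d}\in x+K_x$, depending only on $x$, with $\max_i\tau\cdot(y_i-x)\ge\|\tau\|_x/d$ for all $\tau$. Since $x$ is independent of $c'$, the values of $\Phi-\Phi'$ at $x$ and at the $y_i$ are tight. For every $t^*$, the inequalities $\psi'(t^*)\ge\Phi'(y_i)+y_i\cdot t^*$ give
\[
 \psi'(t^*)-x\cdot t^*-\Phi'(x)\ge\frac{\|t^*-t_x\|_x}{d}-1-\max_i(\Phi-\Phi')(y_i).
\]
Suppose that $t^*$ is random and the left side is tight. Then $\|t^*-t_x\|_x$ is tight, and so is $\Psi_x(t^*-t_x)$ by Lemma \ref{lem:regular}. Hence
\[
 0\le\psi(t^*)-\psi'(t^*)\le\Psi_x(t^*-t_x)+(\Phi-\Phi')(x)
\]
is tight.

We apply this to $t^*=t+\frac12\nabla\ell$, where $\ell$ is any of the $2^{d+1}$ affine functions $(3L+14)\sum_u\pm\beta_u$. The left side above equals $\frac12\log\sum_kq_ke^{\ell(k)-\ell(x)}$, which is tight by \eqref{eq:moments}. Therefore
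\[
 \sum_kw_ke^{\ell(k)}=s\,e^{2\psi(t^*)-2\psi'(t^*)}\sum_kq_ke^{\ell(k)}
\]
is tight. Summing over $\ell$ gives (iv).
\end{proof}

\subsection{Realizing the cycles}
Take $D$ and $\kappa$ from Lemma \ref{lem:cycles}, and let $\eps$ be small in terms of $d$. Fix $(a_k)$ as in Lemma \ref{lem:model}, and apply Lemma \ref{lem:cycles} to its triangulation. Discard the cycles that use an exceptional labelled facet. At least $\kappa n^d/2$ cycles remain.

We next thin out the vertices. Let $V$ contain each vertex independently with probability $\rho=\eps^3/(2C_1)$. Keep a cycle $S(R,j)$ if $V$ contains all vertices of the star of $R$ and
\begin{equation}\label{eq:pure}
 \sum_{k\in V\setminus T}\alpha_k^3W_k\le\eps^3\qquad\text{for every facet }T\supset R.
\end{equation}
For a star with $\Vol\le D$, condition \eqref{eq:pure} follows from Lemma \ref{lem:model}(ii). Otherwise $R$ is a facet, and \eqref{eq:pure} has conditional probability at least $\frac12$ by part (i) and Markov's inequality. So each cycle is kept with probability at least $\frac12\rho^{(d+1)D}$. Fix $V$ so that the family $\mathcal S$ of kept cycles has at least $cn^d$ members. None of these choices involves the $\xi_k$.

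We map each $S(R,j)\in\mathcal S$ into $(\C^*)^d$. Put $g_u(z)=e^{2\pi i\eta_u}a_uz^u$. For each face $F$ in the star of $R$, choose a facet $T\supset F\cup R$. Let $t^F$ be the point where the numbers $a_ue^{u\cdot t}$ are equal for $u\in F$ and are smaller by the factor $\eps$ for $u\in T\setminus F$. Define $t(x)$ on the star by sending the barycenter of $F$ to $t^F$ and extending linearly over the barycentric subdivision. Let $F(x)$ be the smallest face containing $x$, and set
\[
 z=z(x,\theta)=\exp\bigl(t(x)+2\pi i\nabla\theta\bigr),\qquad g=\sum_{u\in F(x)}g_u(z).
\]
For $(x,\theta)\in Y$, all terms of $g$ have the same argument $-2\pi\theta(0)$.

At $t^F$, condition \eqref{eq:pure} gives $\sum_{u\in V\setminus F}|g_u/g_v|^3\le(d+1)\eps^3$ for every $v\in F$. Each $x$ is a convex combination of the barycenters of a chain of faces ending with $F(x)$. Take $v$ in the first face of the chain. Since $|g_u/g_v|^3$ is a convex function of $t$, we obtain
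\begin{equation}\label{eq:dominate}
 \sum_{u\in V\setminus F(x)}|g_u(z)|^3\le(d+1)\eps^3|g|^3 .
\end{equation}
Given $\Lambda>0$, we say that a cycle is \emph{realized} if
\begin{equation}\label{eq:realized}
 \Bigl|\frac{f(z)}{\Lambda g}-1\Bigr|\le\frac1{10}\qquad\text{at every point $(x,\theta)$ of its support.}
\end{equation}

\begin{lemma}\label{lem:transfer}
The rank $\varrho$ is at least the number of realized cycles in $\mathcal S$.
\end{lemma}
\begin{proof}
For $u\in V$, the function $y_u=(\Lambda g_u/f)^3$ is holomorphic on $U$. Let $\delta^{-1}=2(d+1)^2(3d+5)$, and define $\Omega\subset U$ by
\[
 \Re\sum_{u\in V}y_u>(3d+5)\delta,\qquad\sum_N\prod_{u\in N}|y_u|<\delta^{d+2},
\]
where $N$ runs over the non-empty subsets of $V$ that are not faces of $\cT$. This set is invariant under $\iota$, and Lemma \ref{lem:runge} applies to it.

On a realized cycle, \eqref{eq:dominate} and \eqref{eq:realized} give
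\[
 \Re\sum_{u\in F(x)}y_u\ge\frac{0.7}{(d+1)^2},\qquad\sum_{u\in V}|y_u|\le2,\qquad\sum_{u\notin F(x)}|y_u|\le2(d+1)\eps^3 .
\]
Every $N$ has an element outside $F(x)$, so the sum over $N$ is at most $2e^2(d+1)\eps^3$. For small $\eps$, the realized cycles are therefore mapped into $\Omega$.

At any point of $\Omega$, the vertices with $|y_u|>\delta$ form a face, because a minimal non-face has at most $d+2$ elements. The remaining $|y_u|$ sum to at most $2(d+2)\delta$. Otherwise we could form from them $d+2$ disjoint groups, each with sum at least $\delta$, and expanding the product of these sums would contradict the second inequality defining $\Omega$. The first inequality now shows that $\Re y_u>\delta$ for some $u$. Define
\[
 x(z)=\frac{\sum_u(\Re y_u-\delta)_+\,u}{\sum_u(\Re y_u-\delta)_+},\qquad
 \theta_z(k)=\frac1{2\pi}\arg\frac{z^k}{f(z)}\quad(k\in\Z^d).
\]
If $\Re y_u>0$, then $g_u/f$ is not a negative real number. So $\Pi(z)=(x(z),\theta_z)$ is a continuous $\iota$-equivariant map from $\Omega$ to
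\[
 Y^+=\{(x,\theta)\in\Delta\times\T:\theta(u)\not\equiv\eta_u+\tfrac12\text{ for all }u\in F(x)\}.
\]

The inclusion $Y\subset Y^+$ induces an isomorphism in homology. Indeed, the parts of $Y$ and $Y^+$ over the open star of a face $F$ both deformation retract onto $\{\text{barycenter of }F\}\times F^\perp$, and the Mayer--Vietoris sequence applies to the cover by open stars of vertices.

For $(x,\theta)$ in a realized cycle and $z=z(x,\theta)$, the point $x(z)$ lies in $\conv F(x)$, and $\theta_z-\theta$ is a constant function of size less than $\frac1{10}$. A straight-line homotopy in $Y^+$ shows that $\Pi$ sends the image of $S$ back to the class of $S$. By Lemma \ref{lem:cycles}(iii), applying $1+\iota$ to the images of the realized cycles gives independent classes in $H_d(\Omega)$. They remain independent in $H_d(U)$ by Lemma \ref{lem:runge}.
\end{proof}

It remains to show that a cycle is realized with probability bounded below.

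\begin{lemma}\label{lem:barrier}
There are $\Lambda,c>0$, depending only on $d$ and the law of $\xi$, so that every cycle in $\mathcal S$ is realized with probability at least $c$.
\end{lemma}
\begin{proof}
Fix $S(R,j)\in\mathcal S$. Suprema below are over its support. We first prove two statements.
\begin{enumerate}[(a)]
\item There is a real polynomial $H=\sum_kc_kh_kz^k$ with $\sum_kh_k^2\le C$ and $\sup|H/g-1|\le\frac1{20}$.
\item If the $\tilde\xi_k$ are independent and centered, with variances at most $C_0$, then $\tilde f=\sum_kc_k\tilde\xi_kz^k$ satisfies $\E\sup|\tilde f/g|\le C\sqrt{C_0}$.
\end{enumerate}

Suppose that the star of $R$ has $\Vol\le D$. Let $H$ be the sum of $g_u$ over its vertices. For $\eps<1/D$ each cluster is a single point, so Lemma \ref{lem:model}(iii) gives $h_u^2=1/w_u\le C_1$. Then (a) follows from \eqref{eq:dominate}. For $T\supset F\cup R$ and $v\in F$, at the point $t^F$ we have
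\[
 \sum_k\frac{c_k|z^k|}{|g_v|}\le\sum_k\sqrt{w_k}\,e^{L|k|_T}\le\Bigl(\sum_kw_kW_k\Bigr)^{1/2}\Bigl(\sum_ke^{-2|k|_T}\Bigr)^{1/2}\le C .
\]
The convexity argument used for \eqref{eq:dominate} gives $\sum_kc_k|z^k|\le C|g|$ on the whole cycle, and (b) follows.

Otherwise $R=T$ is a facet. In the definition of $S(T,j)$, choose the $\theta_G$ so that $j_u\le\theta_G(u)\le j_u+1$ on $T$. On the cycle we then have
\[
 z=\exp(t_T+2\pi i\nabla\theta_j+\zeta),\qquad|\zeta\cdot(u-v)|\le L+2\pi\quad(u,v\in T).
\]
Put $w(J_u)=\sum_{k\in J_u}w_k$ and
\[
 H(z)=m_T\sum_{u\in T}e^{2\pi i\eta_u}\sum_{k\in J_u}\frac{w_k}{w(J_u)}\,e^{-k\cdot t_T}z^k .
\]
Then $\sum_kh_k^2=\sum_u1/w(J_u)\le(d+1)C_1$. By the definition of $J_u$, the part of $H$ belonging to $u$ equals $g_u(z)(1+O(\eps L))$ on the cycle. With \eqref{eq:dominate}, this gives (a) for small $\eps$. Fix $v\in T$. The function $\tilde f/g_v$ is holomorphic in $\zeta$. On the larger polydisc $|\zeta\cdot(u-v)|\le L+7$, $u\in T$, its second moment is at most $C_0\sum_kw_kW_k\le C_0C_1$. The mean value inequality and the bound $|g|\ge\eps|g_v|$ give (b).

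We now change the measure. Let $\mu$ be the law of $\xi_k$. For each real $r$ there is a law $\mu_r$ with mean $r$ and variance at most a constant $C_0$, independent of $r$, such that
\[
 \int\Bigl(\frac{d\mu_r}{d\mu}\Bigr)^2d\mu\le1+C_Mr^2\qquad\text{whenever }|r|\le M .
\]
For $|r|\le1$, mix $\mu$ with its conditional law on $[2,3]$ or $[-3,-2]$, giving the latter weight at most $|r|/2$. For $|r|>1$, mix its conditional laws on $[r-2,r-1]$ and $[r+1,r+2]$.

Let $\P^*$ be the product measure under which $\xi_k$ has law $\mu_{\Lambda h_k}$. Under $\P^*$ we have $f=\Lambda H+\tilde f$, with $\tilde f$ as in (b). For a large constant $\Lambda$, Markov's inequality shows that the event $\mathcal E$ in \eqref{eq:realized} has $\P^*(\mathcal E)\ge\frac12$. By the Cauchy--Schwarz inequality,
\[
 \frac14\le\P(\mathcal E)\prod_k(1+C\Lambda^2h_k^2)\le C\,\P(\mathcal E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
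Lemmas \ref{lem:transfer} and \ref{lem:barrier} give $\E\varrho\ge c|\mathcal S|\ge\gamma n^d$ for large $n$, where $\gamma>0$ depends only on $d$ and the law of $\xi$. By Lemma \ref{lem:smith},
\[
 \E B_n\le(1-2\gamma)n^d+O(n^{d-1}),
\]
with an implied constant depending only on $d$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\begin{proof}[Proof of (a)]
Let $k$ be an interior lattice point of $\Delta$ and $z=e^{2k+\tau}$. Then
\[
 \frac{f_n(z)}{c_kz^k}=\sum_{l\in A-k}\xi_{k+l}\,e^{-l\cdot l+l\cdot\tau}.
\]
The function $\varphi(\tau)=1-\frac1{2d}\sum_i\cosh\tau_i$ equals $\frac12$ at the origin and is at most $-1$ on the boundary of the cube $|\tau_i|\le\log(8d)$. On this cube, the sum of the moduli of the terms above has a supremum with bounded mean. So for a large constant $\Lambda$, prescribing $2d+1$ of the coefficients approximately puts the sum within $\Lambda/4$ of $\Lambda\varphi$ on the cube, with probability at least $c$. The cube then contains a component of the zero set. There are $cn^d$ values of $k$ with disjoint cubes.
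\end{proof}

For (b), each row of the array behaves like the one-variable construction in \cite{MO}. Its real roots produce ovals when two terms from the neighboring rows have the same sign.

\begin{proof}[Proof of (b)]
Put $\ell_j=2^{2^j}$, and call the terms divisible by exactly $z_2^j$ the $j$th row. Almost surely, for all large $n$, we have $|\log|\xi_k||\le n$ for all $k\in A$. In the coordinates $s=\log|z_1|$ and $r=\log|z_2/z_1|$, the logarithm of the modulus of the term $(i,l)$ is
\[
 (i+l)s+lr-2^i\ell_l+O(n).
\]
Let $\log_2n+3\le j<n$, so that $\ell_l\ge16^n\ell_{l-1}$ for all $l\ge j$. Put $s_i=\frac34\,2^i\ell_j$, and consider the rectangle
\[
 s_0\le s\le s_{n-j},\qquad\ell_j/2\le r\le2\ell_{j+1}.
\]
These rectangles are disjoint for different $j$. Let $P$ be the term $(n-j+1,j-1)$ and $P'$ the term $(0,j+1)$. Say that one term dominates another if it is larger in modulus by a factor $e^n$. For large $n$, comparing exponents gives the following.
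\begin{itemize}
\item Throughout the rectangle, $P$ dominates the other terms of rows $l<j$, and $P'$ dominates the other terms of rows $l>j$.
\item On the lower side $P$ dominates all other terms, and on the upper side $P'$ does.
\item On the line $s=s_i$, the term $(i,j)$ dominates the rest of its row. At $r=\ell_{j+1}/2$ on this line, it dominates all other terms.
\end{itemize}

Take a quadrant in which $P$ and $P'$ have the same sign. Suppose that the terms $i,\dots,i'$ of row $j$ form a maximal run of the opposite sign, with $0<i\le i'<n-j$. Then $f_n$ has the sign of $P$ on the boundary of the subrectangle $s_{i-1}\le s\le s_{i'+1}$, and the opposite sign at an interior point. The subrectangle therefore contains an oval.

Changing the sign of $z_2$ preserves $P/P'$ and reverses the signs of row $j$ relative to $P$. So each sign of $z_1$ with $P/P'>0$ gives at least $\nu-1$ ovals, where $\nu$ is the number of sign changes along row $j$. For either sign of $z_1$, the number $\nu$ is binomial with parameters $n-j$ and $\frac12$.

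If $n-j$ is even, exactly one sign of $z_1$ has $P/P'>0$. If $n-j$ is odd, both signs do when $\xi_{n-j+1,j-1}\,\xi_{0,j+1}>0$, and these events are independent with probability $\frac12$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely the number of ovals is at least
\[
 \sum_j\frac{n-j}2-O(n^{5/3})=\frac{n^2}4-O(n^{5/3}).
\]
Each oval contributes $2$ to $B_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An1} M.~Ancona. Exponential rarefaction of maximal real algebraic hypersurfaces. arXiv:2009.11951.

\bibitem{An2} M.~Ancona. Existence of real algebraic hypersurfaces with many prescribed components. arXiv:2205.06617.

\bibitem{AF} A.~Andreotti and T.~Frankel. The Lefschetz theorem on hyperplane sections. \emph{Ann. of Math.}, 69, 1959.

\bibitem{AN} A.~Andreotti and R.~Narasimhan. A topological property of Runge pairs. \emph{Ann. of Math.}, 76, 1962.

\bibitem{BL} I.~B\'ar\'any and D.~G. Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika}, 35, 1988.

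\bibitem{BK} T.~Bayraktar and E.~Karaca. An exponential rarefaction result for sub-Gaussian real algebraic maximal curves. arXiv:2212.02343.

\bibitem{DK} A.~Degtyarev and V.~Kharlamov. Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin. \emph{Russian Math. Surveys}, 55, 2000.

\bibitem{DL} D.~N. Diatta and A.~Lerario. Low-degree approximation of random polynomials. \emph{Found. Comput. Math.}, 22, 2022.

\bibitem{ELR} G.~Ewald, D.~G. Larman, and C.~A. Rogers. The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. \emph{Mathematika}, 17, 1970.

\bibitem{GW1} D.~Gayet and J.-Y. Welschinger. Exponential rarefaction of real curves with many components. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 113, 2011.

\bibitem{GW2} D.~Gayet and J.-Y. Welschinger. Lower estimates for the expected Betti numbers of random real hypersurfaces. \emph{J. Lond. Math. Soc.}, 90, 2014.

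\bibitem{GW3} D.~Gayet and J.-Y. Welschinger. Betti numbers of random real hypersurfaces and determinants of random symmetric matrices. \emph{J. Eur. Math. Soc.}, 18, 2016.

\bibitem{IV} I.~Itenberg and O.~Viro. Asymptotically maximal real algebraic hypersurfaces of projective space. In \emph{Proceedings of G\"okova Geometry--Topology Conference 2006}, 2007.

\bibitem{Kac} M.~Kac. On the average number of real roots of a random algebraic equation. \emph{Bull. Amer. Math. Soc.}, 49, 1943.

\bibitem{LL} A.~Lerario and E.~Lundberg. Statistics on Hilbert's sixteenth problem. arXiv:1212.3823.

\bibitem{LO} J.~E. Littlewood and A.~C. Offord. On the number of real roots of a random algebraic equation. \emph{J. London Math. Soc.}, 13, 1938.

\bibitem{MO} M.~Michelen and S.~O'Rourke. On random polynomials with an intermediate number of real roots. arXiv preprint, 2023.

\bibitem{NS} F.~Nazarov and M.~Sodin. On the number of nodal domains of random spherical harmonics. \emph{Amer. J. Math.}, 131, 2009.

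\bibitem{Pham} F.~Pham. Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales. \emph{Bull. Soc. Math. France}, 93, 1965.

\bibitem{RS} A.~Renaudineau and K.~Shaw. Bounding the Betti numbers of real hypersurfaces near the tropical limit. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 56, 2023.

\bibitem{Ri} R.~Richberg. Stetige streng pseudokonvexe Funktionen. \emph{Math. Ann.}, 175, 1968.

\bibitem{RSTZ} H.~Ruddat, N.~Sibilla, D.~Treumann, and E.~Zaslow. Skeleta of affine hypersurfaces. \emph{Geom. Topol.}, 18, 2014.

\bibitem{SM} G.~Schehr and S.~N. Majumdar. Condensation of the roots of real random polynomials on the real axis. arXiv:0902.1027.

\end{thebibliography}

\end{document}
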